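\documentclass[a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{TheoremA}{Theorem}
\renewcommand{\theTheoremA}{\Alph{TheoremA}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Assumptions}[Theorem]{Assumptions}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\bQ}{\breve{\mathbb Q}}
\newcommand{\sS}{\mathscr S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\perf}{\mathrm{perf}}
\DeclareMathOperator{\Ig}{Ig}
\DeclareMathOperator{\Aut}{Aut}
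\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}

\title{Central leaves and change of parahoric level via Serre--Tate theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Hesse's theorem on Shimura varieties of Hodge type with parahoric level. Enlarging the level leaves the Igusa variety unchanged. On central leaves it induces a surjection, which is a flat universal homeomorphism followed by a finite \'etale map. The proof changes the level in characteristic zero, and it does not need the uniformization hypothesis of the original statement.
\end{abstract}

\tableofcontents

\addsec{Introduction}

The reduction modulo $p$ of a Shimura variety of Hodge type carries a family of abelian varieties, and much of its geometry is governed by their $p$-divisible groups. The finest invariant of this kind is the isomorphism class of the $p$-divisible group together with its crystalline tensors. The loci on which it is constant are the central leaves.

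We work with the integral models $\sS$ and $\sS'$ of Kisin and Pappas \cite{KP} at two parahoric levels $K_p\subseteq K'_p$. They are linked by a proper morphism $\pi\colon\sS\to\sS'$. Hesse \cite{Hes} determined the effect of $\pi$ on central leaves, assuming Axiom~A of \cite{HK}, which asks for a Rapoport--Zink uniformization map into the model. His proof passes through the formal group of self-quasi-isogenies, the almost product structure of Newton strata and the dimension formula for leaves. Ours uses neither the axiom nor these three tools.

Fix $x\in\sS(\overline{\mathbb F}_p)$. Let $C$ and $C'$ be the central leaves through $x$ and $\pi(x)$, and let $\Ig$ and $\Ig'$ be the Igusa varieties above them. Let $\Gamma\subseteq\Gamma'$ be the automorphism groups of the $p$-divisible groups with tensors at these two points. We first reprove what we need about a single level.

\begin{TheoremA}[Proposition~\ref{leaf}, Corollary~\ref{smooth}]\label{A}
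Central leaves are locally closed, smooth and equidimensional.
\end{TheoremA}

Then we compare the two levels. Suppose that a point $y'$ has the same $p$-divisible group with tensors as $\pi(x)$. Lift $x$ to characteristic zero. This also lifts $\pi(x)$, and Serre--Tate theory produces a matching lift of $y'$. The two lifts have the same Tate module. In characteristic zero, passing from level $K'_p$ to level $K_p$ only means choosing further lattices in the rational Tate module. So we can copy the choice from $x$ to $y'$ and reduce modulo $p$. This is Proposition~\ref{key}, and it immediately gives Axiom~4(c) of He and Rapoport \cite{HR}:

\begin{TheoremA}[Corollary~\ref{surj}]\label{B}
The map $\pi\colon C\to C'$ is surjective. Its fibers over closed points have exactly $[\Gamma':\Gamma]<\infty$ points.
\end{TheoremA}

The proposition says that $\Ig\to\Ig'$ is bijective on $\overline{\mathbb F}_p$-points. Because the leaves are smooth, this is enough for the scheme-theoretic statements.

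\begin{TheoremA}[Corollary~\ref{factor}]\label{C}
The map $C\to C'$ is a finite flat universal homeomorphism followed by a finite \'etale morphism of degree $[\Gamma':\Gamma]$.
\end{TheoremA}

\begin{TheoremA}[Corollary~\ref{igusa}]\label{D}
The map $\Ig\to\Ig'$ is an isomorphism.
\end{TheoremA}

The idea of proving surjectivity by lifting and Serre--Tate theory appears, for the PEL case, in work of Shen, Yu and Zhang \cite[Prop.~A.3.5]{SYZ}. In the Hodge case there is no moduli problem, and our main input is instead the Kisin--Pappas description of the completed local rings of $\sS$ (Theorem~\ref{local}). That description concerns one point at one level, and \cite{Hes} relies on it as well. Section~\ref{background} states the results we quote. Section~\ref{main} discusses earlier work and contains the proofs.

\section{Background}\label{background}

\subsection{The integral models}

Let $(G,X)$ be a Shimura datum of Hodge type and let $E$ be the completion of its reflex field at a place above $p$. Put $k=\overline{\mathbb F}_p$ and $\cO=\cO_{\breve E}$. All models are base changed to $\cO$.

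\begin{Assumptions}
As in \cite{KP}, $p$ is odd, $G_{\Q_p}$ splits over a tame extension, and $p\nmid\#\pi_1(G^{\mathrm{der}})$. The groups $K_p\subseteq K'_p$ are the $\Z_p$-points of connected Bruhat--Tits stabilizer schemes. We put $K=K_pK^p$ and $K'=K'_pK^p$, with $K^p$ sufficiently small.
\end{Assumptions}

We recall the construction from \cite[\S\S2.3, 4.2]{KP} and \cite[\S7]{Zho}. One chooses a Hodge embedding $G\subseteq\GSp(V)$ and self-dual periodic lattice chains $\cL'\subseteq\cL$ in $V_{\Q_p}$. The stabilizers of $\cL$ and $\cL'$ in $G(\bQ_p)$ are the parahoric subgroups $\breve K$ and $\breve K'$ attached to $K_p$ and $K'_p$. For suitable $\Lambda_1,\dots,\Lambda_m\in\cL$ meeting every homothety class, set $V^\S=V^m$ and $\Lambda^\S=\bigoplus\Lambda_i$. Then $\Sh_K(G,X)$ is a closed subscheme of the generic fiber of a Siegel moduli scheme $\mathcal A$ attached to $\Lambda^\S$. The model $\sS$ is the normalization of its closure. It is flat, separated and of finite type over $\cO$.

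On $\sS$ there is an isogeny chain $(H_\Lambda)_{\Lambda\in\cL}$ of $p$-divisible groups. The product $H=\prod H_{\Lambda_i}$ is the $p$-divisible group of the abelian scheme pulled back from $\mathcal A$. The model $\sS'$ is built from $\cL'$ in the same way, and everything said about $\sS$ alone applies to it too.

\begin{Fact}[{\cite[Thm.~7.1, \S8]{Zho}}]\label{pi}
The map $\Sh_K\to\Sh_{K'}$ extends to a proper morphism $\pi\colon\sS\to\sS'$. The chain on $\sS'$ pulls back to the subchain $(H_\Lambda)_{\Lambda\in\cL'}$.
\end{Fact}

\subsection{Tensors}

Fix a finite family $s$ of tensors in $V$ and $V^*$ with stabilizer $G$ in $\GL(V)$. We use the same family at both levels.

Let $z$ be a geometric point of the generic fiber of $\sS$. The Tate modules $T_{z,\Lambda}$ of the $H_\Lambda$ are lattices in one $\Q_p$-vector space $V_z$, which carries the \'etale realization $s_z$ of $s$. A \emph{frame} at $z$ is an isomorphism $\eta\colon V_{\Q_p}\to V_z$ with $\eta(s)=s_z$ and $\eta(\Lambda)=T_{z,\Lambda}$ for all $\Lambda\in\cL$. The following is the usual identification of a fiber of $\Sh_K\to\Sh_{K'}$ with $K'_p/K_p$.

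\begin{Fact}\label{generic}
Frames exist, and $(V_z,s_z)=(V_{\pi(z)},s_{\pi(z)})$. Let $z'$ be a geometric point of the generic fiber of $\sS'$. Then $z\mapsto(T_{z,\Lambda})_{\Lambda\in\cL}$ is a bijection
\[
\pi^{-1}(z')\longrightarrow\{(\eta(\Lambda))_{\Lambda\in\cL} : \eta\text{ a frame at }z'\}.
\]
\end{Fact}

A \emph{lift} of $x\in\sS(k)$ is a point $\tilde x\in\sS(\cO_L)$ reducing to $x$, where $L$ is a finite extension of $\breve E$ inside a fixed algebraic closure. We enlarge $L$ without comment, and we also write $\tilde x$ for the associated geometric generic point. Lifts exist by flatness. Let $N_x$ be the common rational contravariant Dieudonn\'e module of the $H_{\Lambda,x}$.

\begin{Fact}[{\cite[3.3.8]{KP}, \cite[Prop.~3.3.1, Cor.~3.3.7]{HK}}]\label{crys}
The $p$-adic comparison isomorphism takes $s_{\tilde x}$ to Frobenius-invariant tensors $s_x$ on $N_x$, which do not depend on the lift. There is an isomorphism $V^*\otimes\bQ_p\cong N_x$ that takes $s$ to $s_x$ and each $\Lambda^*\otimes W(k)$ to $\D(H_{\Lambda,x})$. The $s_x$ are the fibers of Frobenius-invariant tensors on the rational Dieudonn\'e crystal over $\sS_k^\perf$.
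\end{Fact}

In particular $(N_x,s_x)=(N_{\pi(x)},s_{\pi(x)})$. The tensors over $\sS_k^\perf$ are determined by their fibers at $k$-points, so they too are pulled back from level $K'$.

The \emph{tensors of $V^\S$} are the $m^2$ matrix units together with $s$, placed on the first summand. Their stabilizer in $\GL(V^\S)$ is again $G$. We call their realizations the \emph{tensors of $H$}. The matrix units are realized by the projections and transition quasi-isogenies of the chain. Hence a tensor-preserving isomorphism between two pullbacks of $H$ is the same thing as an isomorphism of chains that preserves the realizations of $s$.

\subsection{Local structure}

\begin{Definition}\label{adapted}
Let $x\in\sS(k)$. A deformation $Y$ of $H_x$ over $\cO_L$ is \emph{adapted} if the following hold.
\begin{enumerate}
\item[(a)] Its Hodge filtration on $\D(H_x)\otimes_{W(k)}L$ is induced by a cocharacter of the stabilizer of the tensors, in the conjugacy class prescribed by $(G,X)$.
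\item[(b)] Under the comparison isomorphism, the tensors of $H_x$ correspond to Galois-invariant tensors on $T_pY[1/p]$. Some isomorphism $\Lambda^\S\cong T_pY$ matches these with the tensors of $V^\S$.
\end{enumerate}
\end{Definition}

\begin{Theorem}[Kisin--Pappas, Pappas--Rapoport]\label{local}
The deformations of $H_x$ of the form $H_{\tilde x}$, for a lift $\tilde x$ of $x$, are exactly the adapted ones.
\end{Theorem}

All we shall use about adaptedness is that it is defined in terms of $H_x$ and its tensors.

\begin{Remark}[Sources]
The theorem is \cite[Prop.~3.3.13 and the proof of Prop.~4.2.2]{KP}. As explained in \cite[\S1.3]{KPZ}, the proof given there requires the Hodge embedding to be \emph{very good}.

Without that condition it is contained in \cite[Thm.~4.5.2 and its proof in \S4.7]{PR}, in the following form. Let $\mathcal M$ be the Rapoport--Zink space of $H_x$, and let $\mathcal M_G\to\mathcal M$ be the integral local Shimura variety attached to $x$. Then the Serre--Tate map identifies the formal completion of $\sS$ at $x$ with that of $\mathcal M_G$ at its base point.

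To translate, note that the classical points of the generic fiber of $\mathcal M$ which come from $\mathcal M_G$ are those with period in the flag variety of $G$ and with a $K_p$-level structure on the Tate module. These are conditions (a) and (b). The map $\mathcal M_G(k)\to\mathcal M(k)$ is injective, because $\breve K$ is the stabilizer of $\Lambda^\S\otimes W(k)$. So such a point specializes to the base point in $\mathcal M_G$ exactly when it does so in $\mathcal M$, that is, when it is a deformation of $H_x$.
\end{Remark}

\subsection{Generalities on \texorpdfstring{$p$}{p}-divisible groups}

\begin{Fact}\label{classical}
For $p$-divisible groups over $\cO_L$, reduction to $k$ is faithful (rigidity), and $T_p$ is fully faithful as a functor to Galois modules \cite[Thm.~4]{Tat}. Deforming an abelian variety over $k$ is equivalent to deforming its $p$-divisible group (Serre--Tate).
\end{Fact}

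By a torsor under a profinite group we mean the limit of a compatible system of finite \'etale torsors under its finite quotients.

\begin{Fact}\label{naive}
Let $Y$ be a $p$-divisible group over a $k$-scheme of finite type, and let $Y_0$ be one over $k$. The locus $C_0$ where $Y$ is geometrically isomorphic to $Y_0$ is locally closed \cite[Thm.~2.2]{Oor}. On perfect $C_0$-schemes, the functor of isomorphisms from $Y_0$ to $Y$ is represented by a torsor over $C_0^\perf$ under the profinite group $\Aut(Y_0)$ \cite[Prop.~2.2.6]{CS}.
\end{Fact}

\section{Central leaves at two parahoric levels}\label{main}

Central leaves go back to Oort \cite{Oor}. Their surjectivity under change of parahoric level is one of the axioms of He and Rapoport, who also conjectured the factorization in Theorem~\ref{C} \cite[Rmk.~3.4]{HR}. Zhou \cite[Thm.~8.1]{Zho} derived surjectivity from the uniformization of isogeny classes, which he proved for residually split groups. Hesse \cite{Hes} obtained surjectivity, the factorization and Theorem~\ref{D} under Axiom~A. Gleason, Lim and Xu \cite{GLX} later proved that axiom by computing the connected components of affine Deligne--Lusztig varieties. Van Hoften \cite{vH} described $\pi$ on perfect special fibers by a cartesian square of stacks of shtukas, using a global argument and further hypotheses. Daniels, van Hoften, Kim and Zhang \cite[\S7]{DHKZ} obtained such a square from their Igusa stacks.

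Thus the statements below are known, also without Axiom~A, and our contribution is the direct proof. Its closest predecessor is the PEL argument of Shen, Yu and Zhang \cite[Prop.~A.3.5]{SYZ}. We carry out that kind of argument in the Hodge case and add a uniqueness statement, from which Theorems~\ref{C} and~\ref{D} follow. Theorem~\ref{A} is due to Hamacher and Kim \cite{HK,Kim}. Our proof of it combines the constancy of crystalline tensors, as in \cite{Ham}, with Oort's homogeneity argument for smoothness.

\subsection{Leaves and Igusa varieties}

\begin{Definition}
For $x,y\in\sS(k)$, an \emph{isomorphism} $\varphi\colon x\to y$ is a tensor-preserving isomorphism $H_x\to H_y$. The \emph{central leaf} of $x$ consists of the points isomorphic to $x$. We put $\Gamma=\Aut(x)$, a closed subgroup of $\Aut(H_x)$.

The \emph{Igusa variety} $\Ig$ of $x$ sends a perfect $k$-scheme $T$ to the set of pairs $(y,\varphi)$, where $y\in\sS(T)$ and $\varphi\colon H_x\times_kT\to H_y$ is a tensor-preserving isomorphism. The group $\Gamma$ acts on it by precomposition.
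\end{Definition}

These are the objects considered in \cite{HR,HK,Hes}. Indeed, a trivialization as in Fact~\ref{crys} writes Frobenius on $N_x$ as $b_x\sigma$ with $b_x\in G(\bQ_p)$. By Dieudonn\'e theory, $x\cong y$ if and only if $b_x$ and $b_y$ are $\sigma$-conjugate under $\breve K$. Polarizations are automatically respected up to a unit, since $G\subseteq\GSp(V)$.

\subsection{Transport of lifts}

\begin{Lemma}\label{transport}
Let $\varphi\colon x\to y$ be an isomorphism.
\begin{enumerate}
\item[(1)] For each lift $\tilde x$ of $x$ there is a unique lift $\tilde y$ of $y$ such that $\varphi$ lifts to an isomorphism $\tilde\varphi\colon H_{\tilde x}\to H_{\tilde y}$. The isomorphism $\tilde\varphi$ is unique and preserves the \'etale tensors.
\item[(2)] There is an isomorphism of $\cO$-algebras $\hO_{\sS,x}\cong\hO_{\sS,y}$ under which the pullbacks of $H$ are isomorphic.
\end{enumerate}
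\end{Lemma}

\begin{proof}
(1) Via $\varphi$, the adapted deformations of $H_x$ are the adapted deformations of $H_y$. So $\tilde y$ exists by Theorem~\ref{local}. By Serre--Tate, the deformation $H_{\tilde y}$ determines the image of $\tilde y$ in $\mathcal A(\cO_L)$, since the polarization and the level structure lift in at most one way. This image determines $\tilde y$, because $\sS$ is separated and its generic fiber embeds in $\mathcal A$. The last sentence follows from rigidity and the functoriality of the comparison isomorphism.

(2) Let $R$ be the universal deformation ring of $H_x$ over $\cO$. Identify it with that of $H_y$ via $\varphi$. By Serre--Tate, $R$ surjects onto the completed local ring of $\mathcal A$ at the image of $x$. Normalization commutes with completion for excellent rings, so $\hO_{\sS,x}$ is the normalization of $R/\mathfrak p_x$, where $\mathfrak p_x=\ker(R\to\hO_{\sS,x})$.

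The ring $\hO_{\sS,x}$ is reduced and $\cO$-flat. Hence an element that vanishes at all its $\cO_L$-points, for all $L$, is zero. By Theorem~\ref{local}, $\mathfrak p_x$ is therefore the intersection of the kernels of the adapted points $R\to\cO_L$. The same holds for $\mathfrak p_y$. So $\mathfrak p_x=\mathfrak p_y$, and the two completed local rings are isomorphic over $R$.
\end{proof}

\subsection{Local closedness and smoothness}

\begin{Lemma}\label{invariants}
Let $(N,\Phi)$ be an isocrystal over $k$ and let $B$ be a perfect $k$-algebra. The Frobenius-invariant elements of $N\otimes_{\bQ_p}W(B)[1/p]$ are the continuous maps $\Spec B\to N^{\Phi=1}$.
\end{Lemma}

\begin{proof}
By Dieudonn\'e--Manin, there are $r\geq1$ and a basis $(e_i)$ of $N$ with $\Phi^re_i=p^{a_i}e_i$, such that the $e_i$ with $a_i=0$ form a $\Q_p$-basis of $N^{\Phi=1}$. If $\sum f_ie_i$ is invariant, then $f_i=p^{a_i}\sigma^r(f_i)$. As $\sigma$ preserves the $p$-adic order, $f_i=0$ whenever $a_i\neq0$. For the other coefficients, invariance means $\sigma(f_i)=f_i$. Finally, $B^{\sigma=1}$ is the ring of locally constant maps $\Spec B\to\mathbb F_p$. So $W(B)^{\sigma=1}=W(B^{\sigma=1})$ is the ring of continuous maps $\Spec B\to\Z_p$.
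\end{proof}

\begin{Proposition}\label{leaf}
The central leaf of $x$ is the set of $k$-points of a reduced locally closed subscheme $C\subseteq\sS_k$. It is open and closed in the locus $C_0$ where $H$ is geometrically isomorphic to $H_x$. Moreover, $\Ig\to C^\perf$ is a $\Gamma$-torsor.
\end{Proposition}

\begin{proof}
By Fact~\ref{naive}, $C_0$ is locally closed, and the isomorphisms from $H_x$ to $H$ form a torsor $I\to C_0^\perf$ under $\Gamma_0=\Aut(H_x)$. Pull back the tensors of $H$ along the universal isomorphism. By Lemma~\ref{invariants} the result is a continuous $\Gamma_0$-equivariant map
\[
\tau\colon|I|\longrightarrow U,
\]
where $U$ is the finite-dimensional $\Q_p$-vector space of Frobenius-invariant families of tensors on $\D(H_x)[1/p]$ of the given types. Let $t\in U$ be the family of tensors of $H_x$. Its stabilizer is $\Gamma$, and $\Ig$ is represented by the reduced closed subscheme $\tau^{-1}(t)$ of $I$.

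The map $\tau$ descends to a continuous map $|C_0|\to U/\Gamma_0$. The target is totally disconnected, since the compact group $\Gamma_0$ preserves an ultrametric norm on $U$. So the preimage $C$ of the orbit of $t$ is a union of connected components of the noetherian scheme $C_0$. By construction, $C(k)$ is the central leaf.

Over $C$, the map $\tau$ takes values in the orbit of $t$, which is homeomorphic to $\Gamma\backslash\Gamma_0$. For each open normal subgroup $\Delta\subseteq\Gamma_0$ it induces a locally constant equivariant map $(I|_C)/\Delta\to\Gamma\Delta\backslash\Gamma_0$. The fiber over the trivial coset is a finite \'etale $\Gamma\Delta/\Delta$-torsor over $C^\perf$, and $\Ig$ is the limit of these torsors.
\end{proof}

\begin{Corollary}\label{smooth}
The leaf $C$ is smooth over $k$ and equidimensional.
\end{Corollary}

\begin{proof}
Let $y\in C(k)$. Since $C$ is open in $C_0$, the two have the same preimage in $\Spec\hO_{\sS,y}$. This preimage is the closed set of points of characteristic $p$ at which $H$ is geometrically isomorphic to $H_x$. By excellence, $\hO_{C,y}$ is the reduced quotient of $\hO_{\sS,y}$ with that support. Lemma~\ref{transport}(2) now gives $\hO_{C,y}\cong\hO_{C,x}$ for every $y$. Being reduced and nonempty, $C$ has a smooth $k$-point. So it is smooth, of the same dimension, at all of them.
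\end{proof}

\begin{Remark}
Lemma~\ref{invariants} also gives the result of \cite{Hes} on self-quasi-isogenies, although we do not need it. Apply the lemma to $\operatorname{End}(\D(H_x)[1/p])$ and the perfect closure of a field $\Omega\supseteq k$. It shows that every self-quasi-isogeny of $H_x$ over $\Omega$ is defined over $k$. The tensor-preserving ones thus form the $\sigma$-centralizer $J_{b_x}(\Q_p)$, at either level.
\end{Remark}

\subsection{Changing the level}

By Facts~\ref{pi} and~\ref{crys}, an isomorphism $\varphi\colon x\to y$ restricts on the subchain $\cL'$ to an isomorphism $\pi(\varphi)\colon\pi(x)\to\pi(y)$.

\begin{Proposition}\label{key}
Let $x\in\sS(k)$ and $y'\in\sS'(k)$, and let $\varphi'\colon\pi(x)\to y'$ be an isomorphism. There is a unique pair consisting of a point $y\in\sS(k)$ and an isomorphism $\varphi\colon x\to y$ with $\pi(y)=y'$ and $\pi(\varphi)=\varphi'$.
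\end{Proposition}

\begin{proof}
Choose a lift $\tilde x$ of $x$. Apply Lemma~\ref{transport}(1), at level $K'$, to $\varphi'$ and $\pi(\tilde x)$. We obtain a lift $\tilde y'$ of $y'$ and a lift $\tilde\varphi'$ of $\varphi'$. The latter induces a Galois-equivariant isomorphism
\[
\psi\colon V_{\tilde x}=V_{\pi(\tilde x)}\longrightarrow V_{\tilde y'}
\]
that preserves the tensors and the lattices indexed by $\cL'$.

\emph{Existence.} If $\eta$ is a frame at $\tilde x$, then $\psi\eta$ is a frame at $\tilde y'$. By Fact~\ref{generic} and the valuative criterion for the proper map $\pi$, there is a unique $\tilde y\in\sS(\cO_L)$ with
\begin{equation}\label{lattices}
\pi(\tilde y)=\tilde y'\qquad\text{and}\qquad T_{\tilde y,\Lambda}=\psi(T_{\tilde x,\Lambda})\quad\text{for all }\Lambda\in\cL.
\end{equation}
By Tate's theorem, $\psi$ is induced by a unique isomorphism of $\cL$-chains $\tilde\varphi\colon(H_{\Lambda,\tilde x})_\Lambda\to(H_{\Lambda,\tilde y})_\Lambda$, and $\tilde\varphi$ extends $\tilde\varphi'$. Let $(y,\varphi)$ be the reduction of $(\tilde y,\tilde\varphi)$. Then $\pi(y)=y'$ and $\varphi$ extends $\varphi'$. In particular $\varphi$ and $\varphi'$ induce the same map between $N_x=N_{\pi(x)}$ and $N_y=N_{y'}$, so $\varphi$ preserves the tensors.

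\emph{Uniqueness.} Let $(y_1,\varphi_1)$ be any solution. Lemma~\ref{transport}(1), applied at level $K$ to $\varphi_1$ and $\tilde x$, gives a pair $(\tilde y_1,\tilde\varphi_1)$. Its restriction to $\cL'$ is $(\tilde y',\tilde\varphi')$, by the uniqueness in that lemma at level $K'$. So $\tilde\varphi_1$ induces $\psi$, and $\tilde y_1$ satisfies \eqref{lattices}. Hence $(\tilde y_1,\tilde\varphi_1)=(\tilde y,\tilde\varphi)$, and reducing gives $(y_1,\varphi_1)=(y,\varphi)$.
\end{proof}

Now fix $x$, and let $C',\Ig',\Gamma'$ be the objects attached to $\pi(x)$. Both $\Gamma$ and $\Gamma'$ act faithfully on $N_x$. The group $\Gamma$ is the stabilizer in $\Gamma'$ of the finitely many lattices $\D(H_{\Lambda_i,x})$. It is therefore open in the profinite group $\Gamma'$, and $[\Gamma':\Gamma]$ is finite.

Since $C$ is reduced and $\pi(C(k))\subseteq C'(k)$, the map $\pi$ restricts to a morphism $C\to C'$. Restriction to $\cL'$ defines a $\Gamma$-equivariant morphism $\Ig\to\Ig'$ above it. Proposition~\ref{key} says that
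\begin{equation}\label{bij}
\Ig(k)\longrightarrow\Ig'(k)\quad\text{is bijective.}
\end{equation}

\begin{Corollary}\label{surj}
The map $C\to C'$ is surjective, and each $k$-point has $[\Gamma':\Gamma]$ preimages.
\end{Corollary}

\begin{proof}
We have $C(k)=\Ig(k)/\Gamma$ and $C'(k)=\Ig'(k)/\Gamma'$, and both actions are free. So the count follows from \eqref{bij}. A morphism of $k$-schemes of finite type that is surjective on $k$-points is surjective.
\end{proof}

The quotient $\Ig'/\Gamma$ is finite \'etale over $(C')^\perf$ of degree $[\Gamma':\Gamma]$. Perfection does not change the \'etale site, so $\Ig'/\Gamma=Z^\perf$ for a finite \'etale cover $Z\to C'$ of the same degree. The map $\Ig\to\Ig'$ descends to a map $C^\perf=\Ig/\Gamma\to Z^\perf$. This is a section over $C^\perf$ of the \'etale $C$-scheme $C\times_{C'}Z$, so it comes from a section over $C$. We have factored $\pi|_C$ as
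\[
C\xrightarrow{\ u\ }Z\longrightarrow C'.
\]

\begin{Corollary}\label{factor}
The morphism $u$ is a finite flat universal homeomorphism. Thus $C\to C'$ is such a morphism followed by a finite \'etale cover of degree $[\Gamma':\Gamma]$.
\end{Corollary}

\begin{proof}
By \eqref{bij}, $u$ is bijective on $k$-points. So $u$ and its diagonal are surjective, which means that $u$ is universally bijective. By Corollary~\ref{smooth} at both levels, $C$ and $Z$ are smooth and equidimensional. Their dimensions agree because $u$ is quasi-finite and surjective. Hence $u$ is flat \cite[Thm.~23.1]{Mat}, and so it is universally open. Thus $u$ is a universal homeomorphism. Such a morphism is integral, and $u$ is of finite type, so $u$ is finite.
\end{proof}

\begin{Corollary}\label{igusa}
The morphism $\Ig\to\Ig'$ is an isomorphism.
\end{Corollary}

\begin{proof}
A universal homeomorphism of perfect schemes is an isomorphism \cite[Lemma~3.8]{BS}. So $u^\perf$ identifies $C^\perf$ with $Z^\perf$, and $\Ig\to\Ig'$ is a morphism of $\Gamma$-torsors over this scheme.
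\end{proof}

\end{document}
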